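\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Taft actions without the filtration hypothesis]{Taft algebra actions on path algebras without the filtration hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrize the actions of the Taft algebra $T(n)$ on the path algebra of any finite quiver, without assuming that the path length filtration is preserved. For $n$ a prime power, we prove that the grouplike generator always permutes the vertices after an inner conjugation. We also determine exactly which graded $\ZZ_n$-actions extend to inner faithful actions of $T(n)$. Finally, we construct Taft actions whose grouplike generator cannot be linearized. The same construction gives a non-linearizable action of a group of order $8$ on the free associative algebra of rank $4$.
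\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $n\geq 2$ and a field $\kk$ with a primitive $n$-th root of unity $\zeta$; in particular, $n$ is invertible in $\kk$. Quivers are finite and nonempty, and may have loops, multiple arrows and oriented cycles. The Taft algebra $T(n)$ has a grouplike generator $g$ and a skew-primitive generator $x$, with $xg=\zeta gx$. Kinser and Walton \cite{KW} began the study of the following problem.

\begin{question}\label{question}
Which path algebras $\kk Q$ carry an inner faithful action of $T(n)$, and what are all of the actions?
\end{question}

Their main result \cite[Theorem~1.3]{KW} describes the actions under two hypotheses: $Q$ is loopless and Schurian, and the action preserves the ascending filtration by path length. The first hypothesis has since been removed \cite{KO}. Here we remove the second as well. It is a substantial restriction: it excludes every inner faithful action on the quiver with two vertices joined by one arrow [Example~\ref{ex:A2}]. It is also what guarantees that $g$ permutes the trivial paths $e_i$, which is the first step of the known classifications. Our main result is as follows.

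\begin{theorem}\label{thm:intro1}
Let $T(n)$ act on the path algebra of an arbitrary quiver $Q$.
\begin{enumerate}[(a)]
\item There are a $\ZZ_n$-action on $Q$, uniquely determined on vertices, and a unit $u\in\kk Q$ such that $g\cdot e_i=u^{-1}e_{g\cdot i}u$ for all $i$ [Proposition~\ref{prop:aut}].
\item If $n$ is a prime power, or if every oriented cycle of $Q$ consists of loops, then after conjugating the action by an inner automorphism we may take $u=1$ [Theorem~\ref{thm:vertices}].
\item There are an element $w\in\kk Q$ and a skew derivation $\sigma$ vanishing on the trivial paths such that
\[
x\cdot a=aw-w(g\cdot a)+\sigma(a)u\qquad(a\in\kk Q).
\]
The data that occur are the solutions of finitely many explicit equations [Theorem~\ref{thm:main}].
\item For a fixed $\ZZ_n$-action on $\kk Q$ with $u=1$, the extensions to $T(n)$ are in bijection with the pairs $(w,\sigma)$ such that
\[
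e_iwe_{g\cdot i}=0,\qquad g\cdot w=\zeta^{-1}w,\qquad \sigma g=\zeta g\sigma,\qquad \sigma^n(a)=ca-ac
\]
for all $i$ and $a$. Here $c=D^n(1)$, where $D(a)=\sigma(a)+aw$ [Corollary~\ref{cor:main}].
\end{enumerate}
\end{theorem}

The filtered actions of \cite{KW,KO} have $w\in\kk Q_0$, with $\sigma$ sending arrows to elements of degree at most one. For acyclic quivers we obtain a normal form, in which departures from a graded action occur only between vertices whose parameters have the same $n$-th power [Theorem~\ref{thm:acyclic}]. In general the equations cannot be replaced by a list of solutions: classifying the actions up to conjugacy includes classifying all finite dimensional associative algebras [Example~\ref{ex:wild}].

The hardest part of Theorem~\ref{thm:intro1} is (b). When $Q$ has oriented cycles, $g$ need not respect any evident filtration, and so averaging is not available. We construct a finite dimensional contractible complex on which the whole automorphism group of $\kk Q$ acts, and apply Smith theory. We do not know whether the conclusion of (b) holds for all $n$ and $Q$. The parametrization in (c) does not depend on it.

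Although the equations cannot be solved in closed form, we can say when they have a solution with $x\neq0$.

\begin{theorem}[Theorem~\ref{thm:extend}, Corollary~\ref{cor:exist}]\label{thm:intro2}
A graded $\ZZ_n$-action on $\kk Q$ extends to an inner faithful action of $T(n)$ if and only if one of the four conditions \textup{(E1)--(E4)} of Section~\ref{sec:extend} holds. Moreover, $\kk Q$ admits some inner faithful action of $T(n)$ if and only if $Q$ has an arrow or has at least $n$ vertices.
\end{theorem}

One might hope to strengthen Theorem~\ref{thm:intro1}(b) by making $g$ act linearly on the arrows too. This fails for every $n$.

\begin{theorem}[Theorems~\ref{thm:nonlin}, \ref{thm:free}]\label{thm:intro3}
\leavevmode
\begin{enumerate}[(a)]
\item There are a Schurian quiver $Q$ with $n+1$ vertices and an inner faithful action of $T(n)$ on $\kk Q$ in which $g$ is not conjugate to a filtration preserving automorphism.
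\item A group of order $n^3$ acts non-linearizably on the free associative algebra of rank $n+2$.
\end{enumerate}
\end{theorem}

Part (b) gives a negative answer to the question of whether finite groups of automorphisms of free associative algebras are linearizable, which is recorded as open in \cite[Section~1]{NU}.

\subsection{Comparisons to other work}

The closest earlier result is that of Kinser and Oswald \cite[Section~3.2]{KO}. Following \cite{KW} and Berrizbeitia \cite{Ber}, they parametrize filtered actions of generalized Taft algebras on arbitrary quivers. Our $\sigma$ generalizes theirs, and our equation for $\sigma^n$ specializes to theirs for $T(n)$. Askelsen and Kinser \cite{AK} extend that work to Hopf--Ore extensions of group algebras. Etingof, Kinser and Walton \cite{EKW} treat graded actions categorically, and reduce filtered actions of semisimple Hopf algebras to graded ones. For the quiver with one vertex and one loop, non-filtered Taft actions are classified by Gaddis and Won \cite[Proposition~2.2]{GW}.

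Several of our tools are adapted from other settings. Lemma~\ref{lem:weak} is a form of Cohn's weak algorithm \cite[Chapter~2]{Cohn}, and the complex of norms in Section~\ref{sec:vertices} is modelled on the Goldman--Iwahori space \cite{GI}. Lemma~\ref{lem:average} is a version of Taft's theorem on invariant Wedderburn factors \cite{Taft}. The element $c$ is a curvature in the sense of $q$-differential calculus, from which the construction in Example~\ref{ex:wild} also comes \cite{Kap,DK}.

The use of equivariant vector bundles to obstruct linearization goes back to Schwarz \cite{Sch}. Our bundle is built from a non-principal ideal of a quantum plane, of the kind studied by Stafford \cite{Sta}. For $n=2$ it is a pullback of the bundle used by Freudenburg and Moser-Jauslin \cite{FM}; see Example~\ref{ex:D4}. Naurazbekova and Umirbaev \cite{NU} lift the example of \cite{FM} to free metabelian algebras.

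\section{Background}

We fix notation for Taft actions and path algebras, and then state the two results from topology that we need.

\subsection{Taft actions and skew derivations}

The Hopf algebra $T(n)$ is generated by $g$ and $x$, with
\[
g^n=1,\quad x^n=0,\quad xg=\zeta gx,\quad \Delta(g)=g\otimes g,\quad\Delta(x)=1\otimes x+x\otimes g.
\]
For an automorphism $\phi$ of an algebra $A$, a \emph{$\phi$-derivation} is a linear map $\sigma\colon A\to A$ with $\sigma(ab)=a\sigma(b)+\sigma(a)\phi(b)$. An action of $T(n)$ on $A$ thus consists of an automorphism $g$ and a $g$-derivation $x$ satisfying the three relations above. We write $g(a)$ and $x(a)$ for $g\cdot a$ and $x\cdot a$. The action is \emph{inner faithful} if no nonzero Hopf ideal acts by zero. This holds exactly when $x$ acts by a nonzero map \cite[Lemma~2.5]{KW}. Two actions are \emph{conjugate} if an automorphism of $A$ intertwines them. Each $w\in A$ gives a $g$-derivation
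\[
\delta_w(a)=aw-wg(a).
\]

\begin{lemma}\label{lem:leibniz}
Let $D_1,D_2,D_3,\Phi$ be linear endomorphisms of an algebra such that $D_1(ab)=aD_2(b)+D_3(a)\Phi(b)$ and $D_2\Phi=\zeta\Phi D_2$. Then
\[
D_1^n(ab)=aD_2^n(b)+D_3^n(a)\Phi^n(b).
\]
In particular, if $g^n=1$ and $x$ is a $g$-derivation with $xg=\zeta gx$, then $x^n$ is a derivation.
\end{lemma}

\begin{proof}
The operators $X=1\otimes D_2$ and $Y=D_3\otimes\Phi$ satisfy $XY=\zeta YX$. So $(X+Y)^n=X^n+Y^n$ by the quantum binomial theorem. Multiplication intertwines $X+Y$ with $D_1$.
\end{proof}

\subsection{Path algebras}

From now on $A=\kk Q$. An arrow $a$ has source $s(a)$ and target $t(a)$, and $a=e_{s(a)}ae_{t(a)}$. Let $A_d$ be the span of the paths of length $d$, and put $S=A_0$ and $A_+=\bigoplus_{d>0}A_d$. We write $\deg a$ for the greatest length of a path occurring in $a$, with $\deg0=-\infty$.

The algebra $A$ is the tensor algebra of $A_1$ over $S$. Consequently, if $\phi(e_i)=e_{\pi(i)}$ for all $i$, then a $\phi$-derivation $\sigma$ with $\sigma(S)=0$ amounts to an arbitrary choice of
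\begin{equation}\label{eq:sigma}
\sigma(a)\in e_{s(a)}Ae_{\pi(t(a))}\qquad\text{for each arrow }a.
\end{equation}

\begin{definition}[Frame]
A \emph{frame} is a set of the form $\{ue_iu^{-1}: i\in Q_0\}$, where $u$ is a unit of $A$.
\end{definition}

\subsection{Two results from topology}

The \emph{nerve theorem} \cite[Theorem~10.6]{Bj} states that if a simplicial complex is covered by a family of subcomplexes whose nonempty finite intersections are all contractible, then it is homotopy equivalent to the nerve of the family. \emph{Smith's theorem} \cite[Theorem~VII.10.5]{Br} implies that a finite $p$-group acting simplicially on a finite dimensional contractible complex has a fixed point. Neither result requires the complex to be finite or locally finite.

\section{Preliminary results}

In this section we show that every automorphism of $A$ permutes the frames [Proposition~\ref{prop:aut}]. We use the following notion, which is also the basis of Section~\ref{sec:vertices}.

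\begin{definition}[Norm]
A \emph{norm} on a right $A$-module $M$ is a function $\nu\colon M\to\frac1N\ZZ\cup\{-\infty\}$, for some $N\geq1$, such that
\begin{enumerate}[(i)]
\item $\nu(0)=-\infty$, and $\nu$ is finite and bounded below on $M\setminus\{0\}$;
\item $\nu(m+m')\leq\max(\nu(m),\nu(m'))$, and $\nu(mb)\leq\nu(m)$ for $b\in S$;
\item $\nu(\sum_{a\in Q_1}m_aa)=1+\max_a\nu(m_a)$ whenever $m_a\in Me_{s(a)}$ for all $a$.
\end{enumerate}
\end{definition}

For example, $\deg$ is a norm on $A$. Norms restrict to submodules. The maximum of two norms is a norm, and so is the sum of a norm and an integer.

\begin{lemma}\label{lem:weak}
Let $\nu$ be a norm on $M$. There are elements $m_\lambda\in Me_{i(\lambda)}$ such that every element of $M$ is uniquely a finite sum $\sum m_\lambda a_\lambda$ with $a_\lambda\in e_{i(\lambda)}A$, and
\[
\nu\Big(\sum m_\lambda a_\lambda\Big)=\max_\lambda\big(\nu(m_\lambda)+\deg a_\lambda\big).
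\]
\end{lemma}

\begin{proof}
Put $\gr_tM=\{\nu\leq t\}/\{\nu<t\}$. Axiom (iii) says that the multiplication map $\gr_{t-1}M\otimes_SA_1\to\gr_tM$ is injective. Choose an $S$-module complement $V_t$ to its image. The values of $\nu$ are discrete and bounded below, so induction on $t$ shows that
\[
\textstyle\bigoplus_{d\geq0}V_{t-d}\otimes_SA_d\longrightarrow\gr_tM
\]
is bijective. Lift a basis of each $V_te_i$ to elements $m_\lambda\in Me_i$. The classes of the products $m_\lambda p$, with $p$ a path starting at $i(\lambda)$, form a basis of $\gr M$. By induction on $t$ again, these products form a basis of $M$, and the norm of a linear combination of them is the largest norm of a term.
\end{proof}

\begin{corollary}\label{cor:norms}
For each norm $\nu$ on the right module $A$, there are a unit $u$ and numbers $t_i$ such that
\begin{equation}\label{eq:norm}
\nu(ua)=\max_{i\in Q_0}\big(t_i+\deg(e_ia)\big)\qquad(a\in A).
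\end{equation}
Any two norms on $A$ differ by a bounded amount on $A\setminus\{0\}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:weak}. Since $A/A_+\cong S$, each vertex $i$ occurs as $i(\lambda)$ exactly once. Call the corresponding element $m_i$, and let $u=\sum m_i$. Left multiplication by $u$ is bijective, so $u$ is a unit, and \eqref{eq:norm} holds with $t_i=\nu(m_i)$. Both $\nu(ua)-\deg a$ and $\deg(ua)-\deg a$ are bounded, and hence so is $\nu-\deg$.
\end{proof}

\begin{proposition}\label{prop:aut}
For each automorphism $\psi$ of $A$, there are a unit $u$ and a unique permutation $\pi$ of $Q_0$ with $\psi(e_i)=u^{-1}e_{\pi(i)}u$ for all $i$. The map $\psi\mapsto\pi$ is a homomorphism, and $\pi$ preserves the number of arrows between each ordered pair of vertices. Thus any group acting on $A$ acts on $Q$, inducing these permutations on $Q_0$.
\end{proposition}

\begin{proof}
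Put $f_i=\psi(e_i)$, so that $A=\bigoplus f_iA$. By Lemma~\ref{lem:weak}, applied to the restriction of $\deg$, each $f_iA$ is a nonempty direct sum of modules $e_jA$. Reducing modulo $A_+$ shows that each $j$ occurs exactly once in total. So there are a permutation $\pi$ and elements $m_i\in f_iAe_{\pi(i)}$ such that left multiplication by $m_i$ is a bijection $e_{\pi(i)}A\to f_iA$. Then $m=\sum m_i$ is a unit and $f_im=m_i=me_{\pi(i)}$, so we may take $u=m^{-1}$. Distinct $e_j$ are not conjugate, as one sees modulo $A_+$. This gives uniqueness and the homomorphism property.

Let $\chi,\chi'\colon A\to\kk$ be any algebra maps with $\chi(e_i)=\chi'(e_j)=1$; such maps exist. Consider the linear maps $\partial\colon A\to\kk$ with $\partial(S)=0$ and $\partial(ab)=\chi(a)\partial(b)+\partial(a)\chi'(b)$. They form a space whose dimension is the number of arrows from $i$ to $j$. Composition with the automorphism $a\mapsto u\psi(a)u^{-1}$ identifies such a space for $(\pi(i),\pi(j))$ with one for $(i,j)$. Hence the numbers of arrows agree. To act on $Q$, number the arrows between each ordered pair of vertices and preserve the numbering.
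\end{proof}

\section{Finite group actions on vertices}\label{sec:vertices}

This section is devoted to the following result, which gives Theorem~\ref{thm:intro1}(b).

\begin{theorem}\label{thm:vertices}
Let $G$ be a finite group of automorphisms of $A$ whose order is invertible in $\kk$. Suppose that $G$ has prime power order, or that every oriented cycle of $Q$ consists of loops. Then $G$ stabilizes a frame.
\end{theorem}

We first find a stable subalgebra of the following kind.

\begin{definition}[The poset $\cP$]
For a frame $E$ and a strict partial order $\prec$ on $E$, put
\[
B(E,\prec)=\kk E\oplus N,\qquad\text{where }N=\textstyle\bigoplus_{f\prec f'}fAf'.
\]
This is a subalgebra of $A$, and $N$ is its largest nilpotent ideal. Let $\cP$ be the set of all such subalgebras, ordered by inclusion, and let $|\cP|$ be its order complex.
\end{definition}

By Proposition~\ref{prop:aut}, the automorphism group of $A$ acts on $\cP$.

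\begin{lemma}\label{lem:finitedim}
If $B\in\cP$ contains a frame $E'$, then $B=B(E',\prec')$ for some $\prec'$. The complex $|\cP|$ is finite dimensional.
\end{lemma}

\begin{proof}
Write $B=B(E,\prec)=\kk E\oplus N$. The images of the elements of $E'$ in $B/N\cong\kk^{Q_0}$ are $|Q_0|$ nonzero orthogonal idempotents. So we may index $E=\{f_i\}$ and $E'=\{f_i'\}$ with $f_i\equiv f_i'$ modulo $N$. Then $b=\sum f_i'f_i\in1+N$ is a unit of $B$ with $bf_ib^{-1}=f_i'$. Conjugation by $b$ proves the first claim. It also shows that the number of pairs $(f,f')\in E^2$ with $fBf'\neq0$ is independent of the frame $E\subset B$. By the first claim this number strictly increases along chains in $\cP$, and it is at most $|Q_0|^2$.
\end{proof}

Call a norm $\nu$ on $A$ \emph{adapted} to a frame $E$ if $\nu(fa)\leq\nu(a)$ for all $f\in E$ and $a\in A$. By \eqref{eq:norm}, every norm is adapted to some frame.

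\begin{lemma}\label{lem:common}
Frames $E_1,\dots,E_k$ lie in a common member of $\cP$ if and only if some integer valued norm on $A$ is adapted to all of them.
\end{lemma}

\begin{proof}
Suppose that the frames lie in $\kk E\oplus N\in\cP$. Since $N$ is nilpotent, they generate a finite dimensional subalgebra $C$. Put $\nu(a)=\max_{b\in C}\deg(ba)$. The maximum can be computed on a basis of $C$, and $\nu\geq\deg$ because $1\in C$. Axioms (ii) and (iii) are inherited from $\deg$. So $\nu$ is a norm, and it is adapted to each $E_l$ because $CE_l\subset C$.

Conversely, let $\nu$ be adapted to each $E_l$, and write it as in \eqref{eq:norm}. For $f\in E_l$, the inequality $\nu(fue_j)\leq\nu(ue_j)$ gives
\[
t_i+\deg(e_iu^{-1}fue_j)\leq t_j\qquad\text{for all }i,j.
\]
Thus $e_iu^{-1}fue_j\in S$ unless $t_i<t_j$. Hence $f\in B(\{ue_iu^{-1}\},\prec)$, where $\prec$ is defined by $t_i<t_j$.
\end{proof}

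\begin{proposition}\label{prop:contractible}
The complex $|\cP|$ is contractible.
\end{proposition}

\begin{proof}
Let $Y$ be the simplicial complex whose vertices are the integer valued norms on $A$, and whose simplices are the chains $\nu_0\leq\nu_1\leq\dots\leq\nu_d\leq\nu_0+1$ in the pointwise order. For a frame $E$, let $Y_E$ be the full subcomplex on the norms adapted to $E$.

\smallskip
\emph{Step 1. A nonempty set of vertices closed under maxima and under adding integers spans a contractible full subcomplex $Z$.}
Fix a vertex $\nu_*$ of $Z$. For $t\in\ZZ$, the map $\theta_t(\nu)=\max(\nu,\nu_*+t)$ is a simplicial self-map of $Z$. For each simplex as above and each $l$, we have
\[
\theta_t\nu_0\leq\dots\leq\theta_t\nu_l\leq\theta_{t+1}\nu_l\leq\dots\leq\theta_{t+1}\nu_d\leq\theta_t\nu_0+1.
\]
So the usual triangulation of $Z\times[0,1]$ gives a homotopy from $\theta_t$ to $\theta_{t+1}$. By Corollary~\ref{cor:norms}, the restriction of $\theta_t$ to a finite subcomplex is the inclusion for $t\ll0$ and is constant for $t\gg0$. Hence all homotopy groups of $Z$ vanish, and $Z$ is contractible. This applies to $Y$ and to every nonempty finite intersection of the $Y_E$.

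\smallskip
\emph{Step 2. The $Y_E$ cover $Y$.}
Given a simplex, let $\bar\nu$ be the average of $\nu_0,\dots,\nu_d$. For $a\neq0$, the tuple $(\nu_0(a),\dots,\nu_d(a))$ has the form $(t,\dots,t,t+1,\dots,t+1)$. Such tuples are totally ordered coordinatewise. Therefore $\bar\nu(a)\leq\bar\nu(b)$ if and only if $\nu_l(a)\leq\nu_l(b)$ for all $l$. In particular, in any finite set of elements a single element maximizes all of the $\nu_l$, so $\bar\nu$ inherits the norm axioms. It is adapted to some frame $E$, and then so is every $\nu_l$.

\smallskip
\emph{Step 3. Comparison of nerves.}
Put $\cP_E=\{B\in\cP:E\subset B\}$. The subcomplexes $|\cP_E|$ cover $|\cP|$, since the least member of a chain contains a frame. By Lemma~\ref{lem:finitedim}, $\cP_E$ consists of the finitely many algebras $B(E,\prec)$, so it is closed under intersection. Thus each nonempty $\cP_{E_1}\cap\dots\cap\cP_{E_k}$ has a least element, and its order complex is a cone. By Lemma~\ref{lem:common}, the covers $(|\cP_E|)$ and $(Y_E)$ have the same nerve. Two applications of the nerve theorem give $|\cP|\simeq Y$.
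\end{proof}

\begin{lemma}\label{lem:average}
If a finite group $G$ of automorphisms of $A$, of order invertible in $\kk$, stabilizes some $B\in\cP$, then it stabilizes a frame.
\end{lemma}

\begin{proof}
The ideal $N$ of $B$ is $G$-stable, and $G$ permutes the primitive idempotents of $B/N$. So for a frame $\{f_i\}\subset B$ there is an action of $G$ on the indices such that
\[
h(f_{h^{-1}i})\equiv f_i\pmod{N^j}\qquad(h\in G)
\]
holds with $j=1$. Suppose that it holds for some $j\geq1$. Then $\sum_ih(f_{h^{-1}i})f_i=1+b_h$ with $b_h\in N^j$, and
\[
h(f_{h^{-1}i})=(1+b_h)f_i(1+b_h)^{-1}\equiv f_i+b_hf_i-f_ib_h\pmod{N^{2j}}.
\]
Let $b$ be the average of the $b_h$. Modulo $N^{2j}$, the idempotents $(1+b)f_i(1+b)^{-1}$ agree with the elements $|G|^{-1}\sum_hh(f_{h^{-1}i})$, which $G$ permutes. So the new frame satisfies the congruence for $2j$. Since $N$ is nilpotent, iteration finishes the proof.
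\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
By Lemma~\ref{lem:average} it suffices to find a stable member of $\cP$. If $G$ has prime power order, it fixes a point of $|\cP|$ by Lemma~\ref{lem:finitedim}, Proposition~\ref{prop:contractible} and Smith's theorem. It then stabilizes a chain, and hence each member of that chain.

If all oriented cycles consist of loops, then $N=\bigoplus_{i\neq j}e_iAe_j$ is a nilpotent ideal of $A$, and $A/N$ is a product of free algebras. So $N$ is the largest nilpotent ideal, and $S\oplus N\in\cP$ is the preimage of the span of the idempotents of $A/N$. It is therefore stable under every automorphism.
\end{proof}

\section{Taft algebra actions on path algebras}

We now give the parametrization for arbitrary $n$ and $Q$. We then refine it for acyclic quivers and give two examples.

\subsection{Taft actions on arbitrary quivers}

\begin{notation}[$\Phi$, $D$, $v$, $c$]\label{not:datum}
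A \emph{datum} $(\phi,u,\sigma,w)$ consists of an automorphism $\phi$ of $A$ permuting the trivial paths, a unit $u$, a $\phi$-derivation $\sigma$ with $\sigma(S)=0$ (see \eqref{eq:sigma}), and an element $w\in A$. We put
\[
\Phi(a)=\phi(a)u,\qquad D(a)=\sigma(a)u+aw,\qquad v=\Phi^n(1),\qquad c=D^n(1).
\]
\end{notation}

\begin{theorem}\label{thm:main}
The actions of $T(n)$ on $A$ are exactly those given by
\begin{equation}\label{eq:action}
g(a)=u^{-1}\phi(a)u,\qquad x(a)=aw-wg(a)+\sigma(a)u,
\end{equation}
where $(\phi,u,\sigma,w)$ is a datum satisfying the following conditions for all trivial paths and arrows $a$:
\begin{enumerate}
\item[(T1)] $v\in S$ and $\phi^n(a)v=va$;
\item[(T2)] $\sigma\phi(a)=\zeta\phi\sigma(a)$ and $\sigma(u)u+uw=\zeta\phi(w)u$;
\item[(T3)] $\sigma^n(a)v=ca-ac$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take any datum and define $g,x$ by \eqref{eq:action}. Then $x$ is a $g$-derivation, and direct substitution gives
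\begin{align}
\Phi(ab)&=\phi(a)\Phi(b)=\Phi(a)g(b),\label{eq:Phi}\\
D(ab)&=aD(b)+\sigma(a)\Phi(b),\label{eq:L}\\
D(ab)&=ax(b)+D(a)g(b).\label{eq:R}
\end{align}
The element $v$ is a unit, and \eqref{eq:Phi} gives
\begin{equation}\label{eq:gn}
\phi^n(a)v=\Phi^n(a)=vg^n(a).
\end{equation}
Put $K=D\Phi-\zeta\Phi D$, so that $K(1)=\sigma(u)u+uw-\zeta\phi(w)u$. Expanding $K(a\cdot1)$ by \eqref{eq:L} and $K(1\cdot a)$ by \eqref{eq:R}, we find
\begin{equation}\label{eq:K}
\begin{split}
K(a)&=\phi(a)K(1)+(\sigma\phi-\zeta\phi\sigma)(a)\,\Phi^2(1)\\
&=u\,(xg-\zeta gx)(a)+K(1)g^2(a).
\end{split}
\end{equation}
The kernel of $\sigma\phi-\zeta\phi\sigma$ is a subalgebra and $\Phi^2(1)$ is a unit. So (T2) is equivalent to $K=0$, and it implies $xg=\zeta gx$.

Suppose that $g^n=1$ and $K=0$. Applying Lemma~\ref{lem:leibniz} to \eqref{eq:L} and to \eqref{eq:R} gives $D^n(a)=ac+\sigma^n(a)v$ and $D^n(a)=x^n(a)+ca$. Hence
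\begin{equation}\label{eq:xn}
x^n(a)=\sigma^n(a)v+ac-ca.
\end{equation}
As $x^n$ is a derivation, (T3) is then equivalent to $x^n=0$. Since (T1) implies $g^n=1$ by \eqref{eq:gn}, conditions (T1)--(T3) yield an action.

Conversely, take an action. Proposition~\ref{prop:aut} provides $\phi$ and $u$ with $g(a)=u^{-1}\phi(a)u$; these determine $\Phi$ and $v$. By \eqref{eq:gn}, $\phi^n(e_i)=ve_iv^{-1}$. This is a trivial path conjugate to $e_i$, so it equals $e_i$. Thus $v$ is a unit of $\bigoplus e_iAe_i$. Each $e_iAe_i$ is a graded domain with degree zero part $\kk e_i$, so $v\in S$ and (T1) holds.

Let $\mathcal D$ be the affine space of linear maps $D$ that satisfy \eqref{eq:R} and commute with left multiplication by $S$. The maps satisfying \eqref{eq:R} are those of the form $D(a)=x(a)+wg(a)$ with $w\in A$. For such a map, $\sigma(a)=(x-\delta_w)(a)u^{-1}$ is a $\phi$-derivation and $D(a)=\sigma(a)u+aw$. Moreover $D\in\mathcal D$ if and only if $\sigma(S)=0$. So each element of $\mathcal D$ gives a datum for which \eqref{eq:action} holds.

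The space $\mathcal D$ is nonempty. Indeed, for
\begin{equation}\label{eq:w}
\textstyle w=\sum_ie_ix(e_i)
\end{equation}
we have $wg(e_j)=\sum_ie_i\big(x(e_ie_j)-e_ix(e_j)\big)=e_jw-x(e_j)$, so $x=\delta_w$ on $S$.

Finally, the map $D\mapsto\zeta^{-1}\Phi^{-1}D\Phi$ preserves $\mathcal D$, by \eqref{eq:Phi}, $\phi(S)=S$ and $xg=\zeta gx$. Its $n$-th power is the identity, because $\Phi^n$ is left multiplication by $v\in S$. Averaging an orbit gives $D\in\mathcal D$ with $K=0$. The corresponding datum satisfies (T2), and it satisfies (T3) by \eqref{eq:xn}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $g$ be an automorphism of $A$ that permutes the trivial paths, with $g^n=1$. The formula $x=\delta_w+\sigma$ gives a bijection between the extensions of $g$ to an action of $T(n)$ and the pairs $(w,\sigma)$ such that
\begin{enumerate}[(i)]
\item $g(w)=\zeta^{-1}w$, and $e_iwe_{g\cdot i}=0$ for all $i$;
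\item $\sigma$ is a $g$-derivation with $\sigma(S)=0$ and $\sigma g=\zeta g\sigma$;
\item $\sigma^n(a)=ca-ac$ for all trivial paths and arrows $a$ (equivalently, for all $a\in A$), with $c$ as in Notation~\ref{not:datum} for $u=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Such a pair gives an action by Theorem~\ref{thm:main}. The second condition in (i) forces \eqref{eq:w}, so $x$ determines the pair. Conversely, given $x$, define $w$ by \eqref{eq:w} and put $\sigma=x-\delta_w$. We saw that $\sigma(S)=0$ and $we_{g\cdot j}=e_jw-x(e_j)$, whence $e_jwe_{g\cdot j}=0$. The relation $xg=\zeta gx$ gives $g(w)=\zeta^{-1}w$, and then $\sigma g=\zeta g\sigma$. Now (iii) follows from \eqref{eq:xn}.
\end{proof}

\begin{remark}
If $S$ is stable under $T(n)$, then $w=\sum\gamma_ie_i$ with $\gamma_{g\cdot i}=\zeta\gamma_i$, and $c=w^n$. For an arrow $a$ we obtain
\[
x(a)=\gamma_{t(a)}a-\zeta\gamma_{s(a)}g(a)+\sigma(a),\qquad\sigma^n(a)=(\gamma_{s(a)}^n-\gamma_{t(a)}^n)a.
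\]
For filtered actions, this recovers the description in \cite{KW,KO}.
\end{remark}

\subsection{Taft actions on acyclic quivers}

For an orbit $O$ of vertices, write $1_O=\sum_{i\in O}e_i$.

\begin{theorem}\label{thm:acyclic}
Let $Q$ be acyclic. Every action of $T(n)$ on $A$ is conjugate to one in which $g$ is graded and the pair $(w,\sigma)$ has the following properties. Write $w=\gamma+w_+$, with $\gamma=\sum\gamma_ie_i$ and $w_+\in A_+$.
\begin{enumerate}[(i)]
\item $e_iw_+e_j=0$ unless $\gamma_i=\gamma_j=0$.
\item $\sigma^n(a)=(\gamma_i^n-\gamma_j^n)a$ for $a\in e_iAe_j$.
\item $\sigma(e_iA_1e_j)\subset A_1$ unless $\gamma_i^n=\gamma_j^n$.
\end{enumerate}
In particular, this action is graded if $\gamma_i^n\neq\gamma_j^n$ whenever there is a nontrivial path from $i$ to $j$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:vertices} we may assume that $g$ permutes the trivial paths. No nontrivial path joins two vertices of one orbit, since its translates would concatenate to an oriented cycle. So the radical $A_+$ is stable under $\sigma$ by \eqref{eq:sigma}, and hence under $T(n)$. On $A/A_+=S$, the generator $x$ acts by $\delta_\gamma$. Note that $\gamma_{g\cdot i}=\zeta\gamma_i$.

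Let $O$ range over the orbits with $\gamma1_O\neq0$. The operator $\sum_{l=0}^{n-1}g^lx^{n-1}$ maps $A$ into the subalgebra of $T(n)$-invariants. Since $\delta_\gamma(\gamma^j1_O)=(1-\zeta^{-j})\gamma^{j+1}1_O$, it sends $\gamma1_O$ to a nonzero multiple of $1_O$ modulo $A_+$. As $A_+$ is nilpotent, the $1_O$ lift to orthogonal invariant idempotents $f_O$. The element
\[
\textstyle b=\sum1_Of_O+(1-\sum1_O)(1-\sum f_O)\in1+A_+
\]
is fixed by $g$, and $bf_Ob^{-1}=1_O$. Conjugating by $b$ changes neither $g$ nor $\gamma$, and makes each such $1_O$ invariant. Then $0=x(1_O)=1_Ow-w1_O$. Since $1_OA_+1_O=0$, this gives (i).

By Corollary~\ref{cor:main}(iii), $c$ commutes with $S$, so $c\in S$. Also $c\equiv\gamma^n$ modulo $A_+$. Thus $c=\gamma^n$, which gives (ii).

Now let $O,O'$ be any two orbits, and choose an $S$-bimodule projection of $M=1_OA_+1_{O'}$ onto $1_OA_+^21_{O'}$. By (ii), $\sigma^n$ is a scalar on $M$. Conjugation by $g$ acts on the affine space of such projections, and so does conjugation by $\sigma$ if this scalar is nonzero. These operations commute and have order dividing $n$. After averaging, the kernel of the projection is stable under $g$, and also under $\sigma$ if the scalar is nonzero. The sum $V$ of these kernels is an $S$-bimodule complement to $A_+^2$ in $A_+$. A bimodule isomorphism $A_1\to V$ extends to an automorphism of $A$ fixing $S$. Conjugating by it makes $g$ graded, preserves (i) and (ii), and gives (iii).
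\end{proof}

\subsection{Examples}

\begin{example}\label{ex:A2}
Let $Q$ consist of one arrow $a\colon1\to2$. Let $g$ fix the vertices, and take $g(a)=\zeta^{-1}a$, $w=a$ and $\sigma=0$. Then $c=a^n=0$, and we obtain an inner faithful action with $x(e_1)=a=-x(e_2)$. It is not conjugate to a filtered action. Indeed, for a filtered action on this quiver, Corollary~\ref{cor:main}(i),(ii) force $w=0$ and $\sigma=0$.
\end{example}

\begin{example}\label{ex:wild}
Let $\Delta\colon C\to C\otimes C$ be the transpose of the product of a finite dimensional associative algebra. Let $A$ be the tensor algebra of $C$, which is the path algebra of a quiver with one vertex. On $C$, put $g=\zeta^{-1}$ and $x=\Delta$. By coassociativity, $x^j|_C$ is the iterated coproduct $C\to C^{\otimes(j+1)}$ multiplied by $\prod_{l=1}^j(1+\zeta^{-1}+\dots+\zeta^{1-l})$. This scalar vanishes for $j=n$, so we have an action of $T(n)$. The action determines $A_+$, which is the ideal generated by the image of $g-1$. It therefore determines $\Delta$, which is the map $A_+/A_+^2\to A_+^2/A_+^3$ induced by $x$. So two such actions are conjugate exactly when the original algebras are isomorphic.
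\end{example}

\section{Extending $\ZZ_n$-actions to Taft actions}\label{sec:extend}

In this section $g$ is a graded automorphism of $A$ with $g^n=1$, and we decide when it is part of an inner faithful Taft action. Up to conjugacy, this covers every filtration preserving $g$: choose a stable $S$-bimodule complement to $S$ in $S\oplus A_1$ by averaging. For acyclic $Q$ it covers every $g$, by Theorem~\ref{thm:acyclic} with $x=0$.

\begin{notation}[Weights]
A nonzero $a\in A$ has \emph{weight} $l\in\ZZ_n$ if $g(a)=\zeta^{-l}a$. So $xg=\zeta gx$ says that $x$ raises weights by $1$. For orbits $O,O'$ of vertices, let $\Omega(O,O')$ be the set of weights occurring in $1_OA1_{O'}$. An orbit is \emph{closed} if no arrow joins it to another orbit, in either direction.
\end{notation}

\begin{theorem}\label{thm:extend}
The automorphism $g$ extends to an inner faithful action of $T(n)$ if and only if at least one of the following holds.
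\begin{enumerate}
\item[(E1)] $1\in\Omega(O,O')$ for some orbits $O\neq O'$.
\item[(E2)] Some orbit has $n$ vertices.
\item[(E3)] There is a closed orbit $O$ such that exactly one arrow starts at each of its vertices, and $1\in\Omega(O,O)$.
\item[(E4)] There are vertices $i,j$ and a scalar $\mu$ such that $g^m$ has the eigenvalue $\mu$ on $e_iA_1e_j$ and the eigenvalue $\zeta^{-m}\mu$ on $e_iAe_{g\cdot j}$. Here $m$ is the least common multiple of the sizes of the orbits of $i$ and $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with two observations. First, eigenvectors $a\in1_OA1_{O'}$ and $b\in1_{O'}A1_{O''}$ of $g$ have nonzero product, of degree $\deg a+\deg b$. To see this, pass to top degree components. Then $ae_j$ and $e_jb$ are nonzero for every $j\in O'$, and multiplication $A_d\otimes_SA_{d'}\to A_{d+d'}$ is bijective. Consequently $\Omega(O,O)$ is a subgroup of $\ZZ_n$. It contains the weights of $1_OS$, which are the multiples of $n/|O|$. Also $\Omega(O,O')$ is a union of cosets of $\Omega(O,O)+\Omega(O',O')$. Hence:
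\begin{enumerate}
\item[$(*)$] If (E1) fails, $O\neq O'$ and $1\in\Omega(O,O)+\Omega(O',O')$, then no arrow joins $O$ and $O'$. In particular, if (E1) fails and $1\in\Omega(O,O)$, then $O$ is closed.
\end{enumerate}

Second, for one pair $(i,j)$ in each orbit of pairs of vertices, choose a basis of $e_iA_1e_j$ consisting of eigenvectors $a$ of $g^m$. We may take the elements $a,g(a),\dots,g^{m-1}(a)$ to be the arrows of $Q$, and we call each such list a \emph{family}. By \eqref{eq:sigma}, a map $\sigma$ as in Corollary~\ref{cor:main}(ii) amounts to a choice, for each family, of
\begin{equation}\label{eq:choice}
\sigma(a)\in e_iAe_{g\cdot j}\quad\text{with}\quad g^m\sigma(a)=\zeta^{-m}\mu\,\sigma(a),\qquad\text{where }g^m(a)=\mu a.
\end{equation}
So (E4) says exactly that there is a nonzero such $\sigma$.

\smallskip
\emph{Necessity.} Suppose that $x\neq0$, and that (E1) and (E4) fail. By Corollary~\ref{cor:main}, $x=\delta_w$, where $w\in\bigoplus_O1_OA1_O$ has weight $1$ and $w^n$ is central. Choose $O$ with $1_Ow\neq0$; it is closed by $(*)$. If $1_Ow\in S$, then $|O|=n$ and (E2) holds. Otherwise the top degree component $\xi$ of $1_Ow^n$ is central, $g$-invariant and of positive degree. So $e_i\xi=e_i\xi e_i\neq0$ for all $i\in O$, and some arrow starts at $i$. For any such arrow $a$, the equation $\xi a=a\xi$ shows that every path in $e_i\xi$ begins with $a$. Thus $a$ is unique, and (E3) holds.

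\smallskip
\emph{Sufficiency.} By Theorem~\ref{thm:main}, $x=\delta_w$ gives an action whenever $w$ has weight $1$ and $w^n$ is central. Under (E1), take $w\in1_OA1_{O'}$ of weight $1$. Then $w^2=0$ and $\delta_w(1_O)=w\neq0$. From now on, assume that (E1) fails.

Under (E2), the orbit $O$ of size $n$ is closed by $(*)$. Take $w\in1_OS$ of weight $1$. Then $w^n\in\kk1_O$ is central. Under (E3), choose an eigenvector $y\in1_OA_1$, so that $1_OA_k=1_OSy^k$ for all $k$. There is an element of weight $1$ of the form $w=\varepsilon y^k$, with $\varepsilon\in1_OS$ an eigenvector. Here $\varepsilon$ and $y$ commute up to an $n$-th root of unity, and $y^n$ commutes with $S$. So $w^n$ is central. In both cases $\delta_w(w)=(1-\zeta^{-1})w^2\neq0$.

Under (E4), choose $\sigma\neq0$ as in \eqref{eq:choice}, vanishing on all families except that of one arrow $a$. The part of $\sigma(a)$ supported on paths that avoid this family also satisfies \eqref{eq:choice}. If that part is nonzero, use it in place of $\sigma(a)$. Then $\sigma^2$ kills all arrows, so the derivation $\sigma^n$ vanishes and we may take $x=\sigma$.

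Otherwise every path in $\sigma(a)$ meets the family. Let $Z$ be the span of the family, and let $O,O'$ be the orbits of $s(a),t(a)$. Then
\[
0\neq\sigma(Z)\subset(1_OA1_O)\,Z\,(1_{O'}A1_{O'}).
\]
Any two weights of $Z$ differ by a multiple of $n/m=\gcd(n/|O|,n/|O'|)$, and such a multiple lies in $\Omega(O,O)+\Omega(O',O')$. Since $\sigma$ raises weights by $1$, we get $1\in\Omega(O,O)+\Omega(O',O')$. By $(*)$, $O=O'$ and this orbit is closed. Lemma~\ref{lem:oneorbit} in the appendix now gives a nonzero $x$ on the direct factor $1_OA$ of $A$, and we extend it by zero.
\end{proof}

\begin{corollary}\label{cor:exist}
The algebra $\kk Q$ admits an inner faithful action of $T(n)$ if and only if $Q$ has an arrow or $|Q_0|\geq n$.
\end{corollary}

\begin{proof}
If $Q$ has an arrow $a$, let $g$ multiply $a$ by $\zeta^{-1}$ and fix the other arrows and all vertices. If $a$ is not a loop, then (E1) holds. If it is a loop, then (E4) holds, with eigenvectors $a$ and $a^2$. If $Q$ has no arrows, then every automorphism is graded, and only (E2) can hold.
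\end{proof}

\begin{remark}
Faithfulness of a $\ZZ_n$-action on $Q$ is not sufficient for it to extend. An example is $\ZZ_6$ acting on five isolated vertices, with orbits of sizes $2$ and $3$. The extension statement in Section~7 of the October 2014 version of \cite{KW} requires an orbit of size $n$, as used in its proof.
\end{remark}

\section{Non-linearizable actions}

We prove Theorem~\ref{thm:intro3}. Both parts come from a single module, which we construct first.

Let $\Lambda$ be the path algebra of the oriented cycle with vertex set $\ZZ_n$ and arrows $i\to i+1$. In this section $s$ denotes the sum of its arrows, so $e_is=se_{i+1}$, and $t$ denotes a central variable. Put
\[
\Gamma=\Lambda[t],\qquad z=\textstyle\sum_i\zeta^ie_i,\qquad\tau=zt.
\]
Then $sz=\zeta zs$, and $\Gamma$ has the basis $s^iz^lt^j$ with $i,j\geq0$ and $0\leq l<n$. Let $g$ act on $\Gamma$ by $g(e_i)=e_{i+1}$, $g(s)=s$ and $g(t)=\zeta t$. Then $g(z)=\zeta^{-1}z$, so the fixed ring $R$ has the basis $s^i\tau^j$. Since $s\tau=\zeta\tau s$, the degrees in $s$ and in $\tau$ are both additive on products in $R$.

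\begin{lemma}\label{lem:L}
The $g$-stable left ideal $L=\{r\in\Gamma: r(1-s)\in\Gamma(1-\tau)\}$ is a free $\Gamma$-module of rank one, but it has no $g$-invariant generator.
\end{lemma}

\begin{proof}
Since $1-\tau=\sum_j(1-\zeta^jt)e_j$, an element $r$ lies in $\Gamma(1-\tau)$ exactly when $re_j$ vanishes at $t=\zeta^{-j}$ for every $j$. Choose $\ell_j\in\kk[t]$ with $\ell_j(\zeta^{-i})=\delta_{ij}$, and put
\[
W=(1+\ell_{n-1}se_{n-1})\cdots(1+\ell_1se_1)(1+\ell_0se_0).
\]
This is a unit, because $(se_j)^2=0$. At $t=\zeta^{-j}$ we have $W^{-1}=1-se_j$, and so $W^{-1}e_j=(1-s)e_j$. Hence $r\in L$ if and only if $rW^{-1}\in\Gamma(1-\tau)$. Thus $L=\Gamma(1-\tau)W$, which is free of rank one since $1-\tau$ is not a zero divisor.

Suppose that $L=\Gamma f$ with $f\in R$. Averaging over $\langle g\rangle$ gives $L\cap R=Rf$. As $\tau^n$ and $s^n$ are central, $L\cap R$ contains both $1-\tau^n$ and $(1-\tau)(1+s+\dots+s^{n-1})$. So $f$ has degree $0$ in $s$ and degree at most $1$ in $\tau$; write $f=\alpha+\beta\tau$. At $t=\zeta^{-j}$ we have
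\[
0=f(1-s)e_j=(\alpha+\beta)e_j-(\alpha+\beta\zeta^{-1})se_j.
\]
Hence $f=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nonlin}
Let $Q$ be obtained from the oriented $n$-cycle by adding a vertex $\infty$, a loop at $\infty$, and an arrow $b_i\colon i\to\infty$ for each $i\in\ZZ_n$. There is an inner faithful action of $T(n)$ on $\kk Q$ in which $g$ is not conjugate to any filtration preserving automorphism.
\end{theorem}

\begin{proof}
Call the loop $t$. The paths from the cycle to $\infty$ span a free $\Gamma$-module with generator $\sum b_i$, where $\Lambda$ acts on the left and $t$ on the right. By Lemma~\ref{lem:L},
\[
\kk Q\cong\begin{pmatrix}\Lambda&L\\0&\kk[t]\end{pmatrix}.
\]
Let $g$ act on each entry as above. The element $w=z(1-\tau^n)$ of the corner $L$ satisfies $g(w)=\zeta^{-1}w$, and its square in $\kk Q$ is zero. Also $\delta_w(e_\infty)=-w$. So $x=\delta_w$ gives an inner faithful action.

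The corner $L$ is the largest nilpotent ideal of $\kk Q$, so every automorphism preserves it. Suppose that $g'=\psi g\psi^{-1}$ preserves the filtration. Then $g'$ permutes the trivial paths. By Proposition~\ref{prop:aut}, this permutation fixes $\infty$, the only vertex with a loop, and is an $n$-cycle on the other vertices. Hence $g'$ cyclically permutes the lines $\kk b_i$, and $b=\sum_{l=0}^{n-1}g'^{\,l}(b_0)$ is a $g'$-invariant generator of the ideal $L$. Then $\psi^{-1}(b)$ is a $g$-invariant generator of the $\Gamma$-module $L$, contrary to Lemma~\ref{lem:L}.
\end{proof}

A group action on a free algebra is \emph{linearizable} if some free generating set spans a stable subspace.

\begin{theorem}\label{thm:free}
A group of order $n^3$ acts non-linearizably on the free algebra $F=\kk\langle s,t,y_0,\dots,y_{n-1}\rangle$.
\end{theorem}

\begin{proof}
The $e_i$ form a basis of $\Gamma$ as a left module over the polynomial ring $\kk[s,t]$. So the elements $e_i(1-\tau)W$ form such a basis of $L$. Identify $L$ with a subspace of $F$ by
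\[
s^kt^le_i(1-\tau)W\longmapsto s^ky_it^l.
\]
Let $h$ be left multiplication by $z$ on $L$. Extend the operators $g$ and $h$ from the $y_i$ to algebra endomorphisms of $F$ by
\[
g(s)=s,\quad g(t)=\zeta t,\qquad h(s)=\zeta^{-1}s,\quad h(t)=t.
\]
These agree with the original operators on all of $L$. Hence $g^n=h^n=1$, and $\kappa=ghg^{-1}h^{-1}$ fixes $s$ and $t$ and acts on $L$ by $\zeta^{-1}$. So $\kappa$ is central in $G=\langle g,h\rangle$, and $G$ has order $n^3$.

Suppose that $F$ is the tensor algebra of a $G$-stable subspace $V$. Write $V=V_0\oplus V'$, where $V_0$ is the fixed space of $\kappa$ and $V'$ is the sum of its other eigenspaces. Both are $G$-stable. Let $I$ be the ideal generated by $(\kappa-1)F$. It is generated by $V'$, and also by the $y_i$. The first description shows that multiplication
\[
F/I\otimes V'\otimes F/I\longrightarrow I/I^2
\]
is bijective. The second shows that $F/I=\kk\langle s,t\rangle$, and that $L$ maps isomorphically onto
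\[
I/(I^2+FtI+IsF).
\]
By the first description, this quotient is also $\kk[s]\otimes V'\otimes\kk[t]$. All of these maps are $G$-equivariant. Thus $L$ has a $G$-stable subspace $U$ of dimension $n$ that generates it over $\kk[s,t]$.

Since $U$ is stable under $z$, we have $U=\bigoplus e_iU$. The summands are cyclically permuted by $g$, so each is a line. For nonzero $f_0\in e_0U$, the invariant element $f=\sum_{l=0}^{n-1}g^l(f_0)$ satisfies $U=\sum_i\kk e_if$. Hence $L=\Gamma f$, contrary to Lemma~\ref{lem:L}.
\end{proof}

\begin{example}\label{ex:D4}
For $n=2$, the group $G$ is dihedral of order $8$ and $\kk$ is any field of characteristic other than $2$. Take $\ell_0=(1+t)/2$ and $\ell_1=(1-t)/2$. Define commuting operators on $F$ by $\mathsf a(y)=\frac12sy(1-t)$ and $\mathsf b(y)=\frac12sy(1+t)$. Then $h$ sends $(s,t,y_0,y_1)$ to $(-s,t,y_0,-y_1)$, while $g(s)=s$, $g(t)=-t$, and
\[
g(y_0)=-\mathsf b^3y_0+(1+\mathsf{ab}+\mathsf a^2\mathsf b^2)y_1,\qquad g(y_1)=(1-\mathsf{ab})y_0+\mathsf a^3y_1.
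\]
The coefficient matrix is that of \cite{FM}, evaluated at $\mathsf a$ and $\mathsf b$.
\end{example}

\section{Appendix}

We give the construction that was deferred in the proof of Theorem~\ref{thm:extend}, keeping the notation of Section~\ref{sec:extend}.

\begin{lemma}\label{lem:oneorbit}
Suppose that $Q_0$ is a single orbit and that \textup{(E4)} holds. Then $g$ extends to an action of $T(n)$ with $x(S)=0$ and $x\neq0$.
\end{lemma}

\begin{proof}
Identify $Q_0$ with $\ZZ_m$, so that $g(e_i)=e_{i+1}$. Say that $a\in A$ has \emph{displacement} $d$ if $e_ia=ae_{i+d}$ for all $i$. Choose eigenvectors $y_0,\dots,y_r$ of $g$, one in the span of each family of arrows. Each $y_\alpha$ has a displacement $d_\alpha$ and a weight $l_\alpha$, and is not a zero divisor. The words in the $y_\alpha$ form a basis of $A$ as a left $S$-module. By \eqref{eq:sigma}, a $g$-derivation $x$ with $x(S)=0$ and $xg=\zeta gx$ amounts to a choice of elements $x(y_\alpha)$, each either zero or of displacement $d_\alpha+1$ and weight $l_\alpha+1$.

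By (E4) there is a nonzero choice. Take a word occurring in some $x(y_\beta)$, and let $t_\alpha$ be the number of occurrences of $y_\alpha$ in it, minus $\delta_{\alpha\beta}$. Then
\begin{equation}\label{eq:cong}
\textstyle\sum t_\alpha d_\alpha\equiv1\pmod m,\qquad\sum t_\alpha l_\alpha\equiv1\pmod{n/m}.
\end{equation}
So no prime factor of $n$ divides all of the $t_\alpha$. By the Chinese remainder theorem, there are integers $c_1,\dots,c_r\geq0$ and an integer $k>0$ prime to $n$ with
\[
\textstyle k\equiv t_0-\sum_{\alpha\geq1}c_\alpha t_\alpha\pmod n.
\]
Renumber $y_1,\dots,y_r$ so that $c_r$ is largest, and choose $p_\alpha>0$ with $kp_\alpha\equiv t_\alpha\pmod n$. Put
\[
U=\varepsilon\,(y_1y_0^{c_1})^{p_1}\cdots(y_ry_0^{c_r})^{p_r},\qquad z=Uy_0,
\]
where $\varepsilon\in S$ is an eigenvector of $g$, and hence a unit. (If $r=0$, then $U=\varepsilon$.) Modulo $n$, each $y_\alpha$ occurs $t_\alpha$ times in $z^k$. The weight of $\varepsilon$ can be any multiple of $n/m$, and $k$ is prime to $n$. So by \eqref{eq:cong} we can choose $\varepsilon$ such that $z^k$ has displacement $1$ and weight $1$.

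Now define $x$ afresh, starting with $x(y_0)=y_0z^k$. Then
\[
\textstyle x(y_0^{c_\alpha})=\sum_{l=1}^{c_\alpha}y_0^lz^kg(y_0)^{c_\alpha-l}.
\]
This lies in $Ay_0^{c_\alpha}$, since $z\in Ay_0^{c_r+1}$. For $\alpha\geq1$ we may therefore define $x(y_\alpha)$ by
\[
x(y_\alpha)\,g(y_0)^{c_\alpha}=-y_\alpha\,x(y_0^{c_\alpha}).
\]
These elements have the required displacements and weights, and $x(y_\alpha y_0^{c_\alpha})=0$. Thus $x(U)=0$ and $x(z)=z^{k+1}\neq0$.

Write $g(z)=qz$. Then $q^n=1$, and $q\neq1$ because $q^k=\zeta^{-1}$. We have
\[
x(z^j)=(1+q+\dots+q^{j-1})z^{j+k},
\]
which vanishes when $n$ divides $j$. One of $1,1+k,\dots,1+(n-1)k$ is divisible by $n$, so $x^n(z)=0$. The derivation $x^n$ thus kills $U$, $Uy_0$, and every $y_\alpha y_0^{c_\alpha}$. Since $U$ and $y_0$ are not zero divisors, it kills $y_0$, and then every $y_\alpha$. Hence $x^n=0$.
\end{proof}

\begin{thebibliography}{99}

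\bibitem{AK} E.~Askelsen and R.~Kinser, \emph{Actions of Hopf--Ore extensions of group algebras on path algebras of quivers}, arXiv:2410.14880.

\bibitem{Ber} A.~Berrizbeitia, \emph{Invariants of Hopf actions on path algebras of quivers}, Ph.D. thesis, University of Iowa, 2018.

\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{Br} K.~S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Cohn} P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{DK} M.~Dubois-Violette and R.~Kerner, \emph{Universal $q$-differential calculus and $q$-analog of homological algebra}, Acta Math. Univ. Comenian. 65 (1996), 175--188.

\bibitem{EKW} P.~Etingof, R.~Kinser and C.~Walton, \emph{Tensor algebras in finite tensor categories}, arXiv:1906.02828.

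\bibitem{FM} G.~Freudenburg and L.~Moser-Jauslin, \emph{A nonlinearizable action of $S_3$ on $\mathbb C^4$}, Ann. Inst. Fourier 52 (2002), 133--143.

\bibitem{GW} J.~Gaddis and R.~Won, \emph{Pointed Hopf actions on quantum generalized Weyl algebras}, arXiv:2102.00320.

\bibitem{GI} O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. 109 (1963), 137--177.

\bibitem{Kap} M.~M. Kapranov, \emph{On the $q$-analog of homological algebra}, arXiv:q-alg/9611005.

\bibitem{KO} R.~Kinser and A.~Oswald, \emph{Hopf actions of some quantum groups on path algebras}, arXiv:2010.15197.

\bibitem{KW} R.~Kinser and C.~Walton, \emph{Actions of some pointed Hopf algebras on path algebras of quivers}, Algebra Number Theory 10 (2016), 117--154; arXiv:1410.7696.

\bibitem{NU} A.~Naurazbekova and U.~Umirbaev, \emph{A non-linearizable action of $S_3$ on free metabelian Lie and associative algebras}, arXiv:2610.26060.

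\bibitem{Sch} G.~W. Schwarz, \emph{Exotic algebraic group actions}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989), 89--94.

\bibitem{Sta} J.~T. Stafford, \emph{Stably free, projective right ideals}, Compositio Math. 54 (1985), 63--78.

\bibitem{Taft} E.~J. Taft, \emph{Invariant Wedderburn factors}, Illinois J. Math. 1 (1957), 565--573.

\end{thebibliography}

\end{document}
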